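\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}

\title[Convexity of free boundary hypersurfaces]
{A short proof of convexity for nonnegatively curved
hypersurfaces with free boundary on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Ghomi and Xiong that
compact immersed hypersurfaces of nonnegative curvature in $\R^{n+1}$, which
meet $\Sp^n$ orthogonally along their boundary, are embedded convex disks. The
proof rests on the gradient flow of a quotient of affine functions. It is the
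same in all dimensions, and uses none of the convexity theorems for closed or
complete hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a closed hypersurface of Euclidean space, a pointwise sign condition on
curvature is enough to force global convexity. This line of results starts with
Hadamard \cite{Had97}, and runs through the works of van Heijenoort \cite{vH52},
Chern and Lashof \cite{CL57,CL58}, and Sacksteder \cite{Sac60}. Other proofs
were given by do~Carmo and Lima \cite{dCL69}, via Morse theory, and recently by
Ghomi \cite{Gho26}, via a maximum principle. The spherical version is due to
do~Carmo and Warner \cite{dCW70}. In 2017 Ghomi and Xiong
\cite[Thm.~1.1]{GX19} found a counterpart for hypersurfaces with boundary, of
which we give an elementary proof:

\begin{thm}[\cite{GX19}]\label{thm:main}
Let $M$ be a compact connected manifold of dimension $n\geq 2$ with nonempty
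boundary, which is $\C^\infty$ immersed in $\R^{n+1}$ with nonnegative sectional
curvature. If $M$ has free boundary on the unit sphere $\Sp^n$, then it is
embedded, lies on the boundary of a convex body, and is diffeomorphic to a
closed disk.
\end{thm}

The \emph{free boundary} condition says that $\d M$ lies on $\Sp^n$, and $M$
meets $\Sp^n$ at a right angle there. The hypersurface may cross the sphere
elsewhere, and may approach different components of $\d M$ from different sides
of it.

The original proof, which is the only one known to us, first establishes the
convexity of each component of $\d M$ in $\Sp^n$. For $n\geq3$ this comes from
\cite{dCW70}. For $n=2$ it takes a long case analysis, which draws on
\cite{vH52,Sac60,HN59,AG03}, Crofton's formula, and the Gauss--Bonnet theorem
for nonsmooth surfaces. Then $M$ is closed up to a $\C^1$ hypersurface, to which
the Morse inequalities and the Chern--Lashof theorem on total absolute curvature
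are applied.

Here the shape of $\d M$ is never studied, and nothing is attached to $M$. We
work instead with quotients $\ell/h$, where $h$ is linear and $\ell$ is affine.
The curvature condition prevents $\ell/h$ from having nondegenerate saddle
points, while the free boundary condition makes its gradient transversal to
$\d M$. Following this gradient (Section~\ref{sec:prelim}), we find that the
part of $M$ on either side of a generic hyperplane through the origin is
connected (Section~\ref{sec:halves}). From this we deduce that all tangent
hyperplanes support $M$ (Section~\ref{sec:convex}). A central projection then
identifies $M$ with a star-shaped domain (Section~\ref{sec:embed}). Beyond
calculus on manifolds, only Sard's theorem and separation of convex sets are
used. The notes below indicate the origins of the ideas involved.

\begin{note}
Ruling out extra extrema by the absence of saddle points is the idea of do~Carmo
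and Lima \cite{dCL69}, and Lemma~\ref{lem:flow} is a form of that classical
argument which allows for boundary. The functions $\ell/h$ are height functions
composed with a projective transformation. Such transformations are used in
\cite[Lem.~2.1]{GX19} to find convex caps away from $\d M$. What we add is the
observation that, when the hyperplane sent to infinity contains the center of
the sphere, these functions also behave well along $\d M$; see
\eqref{eq:boundary}. Lemma~\ref{lem:nullity}, and its use in passing from
generic tangent hyperplanes to all of them, go back to Chern and Lashof
\cite{CL57}; we include a proof.
\end{note}

\begin{note}
Lemma~\ref{lem:pencil} and Proposition~\ref{prop:halves} are variants of the
two-piece property of Banchoff \cite{Ban71}. Lima and Menezes \cite{LM21}
obtained an analogue of the latter, by different methods, for embedded free
boundary minimal surfaces in the $3$-ball.
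\end{note}

\section{Preliminaries: Gradient Flows}\label{sec:prelim}

\subsection{Basic terminology}
From now on $M$ is as in Theorem~\ref{thm:main}, $o$ is the origin of
$\R^{n+1}$, and $B^{n+1}$ is the closed unit ball. We use the same letter for a
point of $M$ and its position vector. Functions on $\R^{n+1}$ are pulled back to
$M$ without change of notation. Thus sets such as $\{h>0\}$ are subsets of $M$,
and gradients, critical points, and connectedness all refer to $M$. Since $M$ is
compact and immersed, only finitely many of its points are mapped to $o$.

Let $H_p:=p+T_pM$ be the tangent hyperplane at $p$, and $N$ be a local unit
normal of $M$. By Gauss' equation, no two eigenvalues of the self-adjoint map
$dN_p$ have opposite signs. At a critical point $p$ of an affine function, the
Hessian is a multiple of $\langle dN_p\,\cdot,\cdot\rangle$. So
\begin{equation}\label{eq:semidefinite}
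\text{\emph{affine functions have semidefinite Hessian at their critical
points.}}
\end{equation}

At a point $q\in\d M$, the free boundary condition says that the position vector
$q$ is tangent to $M$ and orthogonal to $\d M$. In particular
\begin{equation}\label{eq:origin}
o\in H_q\quad\text{for all } q\in\d M.
\end{equation}
We call $q$ \emph{inner} if this vector points out of $M$, and \emph{outer} if
it points into $M$. Every neighborhood of an outer point contains points outside
$B^{n+1}$.

\subsection{Transversality}\label{subsec:transversality}
We need two standard consequences of Sard's theorem
\cite[Secs.~1.7 and 2.3]{GP74}. First, on any manifold immersed in a Euclidean
space, almost every linear function has only nondegenerate critical points.
Second, for almost every $u\in\Sp^n$ the function $h:=\langle\cdot,u\rangle$ is
\emph{regular}, by which we mean that $0$ is a regular value of $h$ on both $M$
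and $\d M$. Indeed, where $x\neq o$, the derivative of $\langle x,u\rangle$ with
respect to $u\in\Sp^n$ is nonzero at every zero of this function; so the
parametric transversality theorem applies there. The points mapped to $o$
exclude only finitely many more $u$.

If $h$ is regular, then $\Sigma:=\{h=0\}$ is a compact $(n-1)$-manifold, possibly
empty, with $\d\Sigma=\Sigma\cap\d M$. Moreover, for small $\delta>0$ we may
identify
\begin{equation}\label{eq:collar}
\{|h|<\delta\}\cong\Sigma\times(-\delta,\delta),
\end{equation}
with $h$ as the second coordinate.

\subsection{Functions without saddle points}
Let $\phi$ be a smooth function on a Riemannian manifold $V$, which may have
boundary. The \emph{trajectory} of a point is its maximal forward integral curve
under $\nabla\phi$. A \emph{sink} is a nondegenerate critical point where $\phi$
has a local maximum, and a \emph{source} is one where it has a local minimum. An
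\emph{exit} is a point of $\d V$ where $\nabla\phi$ points outward.

\begin{lem}\label{lem:flow}
Suppose that $V$ is connected, $\dim V\geq2$, and
\begin{enumerate}
\item[(i)] $\nabla\phi$ is transversal to $\d V$;
\item[(ii)] every critical point of $\phi$ is a sink or a source;
\item[(iii)] every trajectory on which $\phi$ is bounded stays in a compact set.
\end{enumerate}
Let $W$ be a component of $\{\phi>c\}$ which contains no exit. Then the
trajectory of every point, other than a source, enters $W$. In particular
$W=\{\phi>c\}$, and $V$ has no exit.
\end{lem}

\begin{proof}
The sources form a closed discrete set, so their complement $V'$ is connected.
Consider a trajectory starting in $V'$. Either it ends at an exit, or
$\phi\to\infty$ along it, or by (ii) and (iii) it converges to a sink. If it
enters $W$, then it stays in $W$, and so does its limit if there is one. Hence it
fails to enter $W$ precisely when it ends at an exit, converges to a sink outside
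$W$, or enters another component of $\{\phi>c\}$.

The initial points of these trajectories form an open set, because exits are
reached transversally and sinks are attracting. The points of $V'$ whose
trajectories enter $W$ also form an open set, which contains
$W\cap V'\neq\emptyset$. As $V'$ is connected, the former set is empty.
\end{proof}

\section{Connectedness of the Halves of $M$}\label{sec:halves}

In this section $h$ is a regular linear function, and $\Sigma:=\{h=0\}$. For an
affine function $\ell$ with $\ell(o)\neq0$, let $E_\ell\subset\d M$ be the set of
inner points if $\ell(o)<0$, and the set of outer points if $\ell(o)>0$. The
following observation is the key to the proof.

\begin{lem}\label{lem:pencil}
Let $V$ be a component of $\{h>0\}$. If some component $W$ of $V\cap\{\ell>0\}$
is disjoint from $E_\ell$, then $W=V\cap\{\ell>0\}$, and $V$ is disjoint from
$E_\ell$.
\end{lem}

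\begin{proof}
Set $\phi:=\ell/h$ on $V$, so that $\{\phi>0\}=V\cap\{\ell>0\}$. Assume for the
moment that
\begin{enumerate}
\item[(a)] the critical points of $\phi$ in $V\setminus\d M$ are nondegenerate;
\item[(b)] $\nabla\ell$ and $\nabla h$ are linearly independent wherever
$\ell=h=0$.
\end{enumerate}
We verify the hypotheses of Lemma~\ref{lem:flow}.

(i) At $q\in V\cap\d M$, the derivative of $\phi$ along the position vector is
\begin{equation}\label{eq:boundary}
\frac{d}{dt}\Big|_{t=1}\frac{\ell(o)+t\,(\ell(q)-\ell(o))}{t\,h(q)}
=-\frac{\ell(o)}{h(q)}\neq0.
\end{equation}
So $\nabla\phi$ is transversal to $\d M$, and the set of exits is
$V\cap E_\ell$.

(ii) Let $p$ be a critical point of $\phi$, and $\tau:=\phi(p)$. The affine
function $\ell-\tau h=h\,(\phi-\tau)$ is then critical at $p$, and its Hessian
there is $h(p)$ times that of $\phi$. By \eqref{eq:semidefinite} and (a), the
Hessian of $\phi$ at $p$ is definite.

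(iii) Suppose that $|\phi|\leq a$ on a trajectory $\gamma$. The pairs
$(x,\tau)\in M\times[-a,a]$ with $\ell(x)=\tau h(x)$ form a compact set. By (b),
$\nabla\ell-\tau\nabla h\neq0$ at those pairs where $h(x)=0$. So there is
$\eta>0$ such that, at all points of $\gamma$ where $h\leq\eta$,
$$
h\,|\nabla\phi|=|\nabla\ell-\phi\nabla h|\geq\eta.
$$
Since $|\nabla h|\leq1$, at these points the derivatives along $\gamma$ satisfy
$$
|(\log h)'|\leq\frac{|\nabla\phi|}{h}\leq\frac{|\nabla\phi|^2}{\eta}
=\frac{\phi'}{\eta}.
$$
But $\phi$ increases by at most $2a$ along $\gamma$. Hence $h$ has a positive
lower bound on $\gamma$, which therefore stays in a compact subset of $V$.

So Lemma~\ref{lem:flow} gives the result when (a) and (b) hold. They do hold for
almost every $\ell$. For (a), note that $\phi$ is a linear function, with the
same coefficients as $\ell$, of the immersion $x\mapsto(1,x)/h(x)$ of $V$ into
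$\R^{n+2}$. For (b), apply Sard's theorem to $\ell|_\Sigma$ and vary the constant
term of $\ell$.

Now let $\ell$ be arbitrary, $p\in W$, and $q\in V\cap\{\ell>0\}$. Perturbing
$\ell-\epsilon$ for a small $\epsilon>0$, we find an affine function
$\tilde\ell$ which satisfies (a) and (b), is less than $\ell$ on $M$, is positive
at $p$ and $q$, and has the same sign as $\ell$ at $o$. The component of
$V\cap\{\tilde\ell>0\}$ containing $p$ lies in $W$, and so misses
$E_{\tilde\ell}=E_\ell$. By the case already proved, this component contains
$q$, and $V$ misses $E_\ell$.
\end{proof}

\begin{prop}\label{prop:halves}
The set $\{h>0\}$ has at most one component.
\end{prop}

\begin{proof}
Let $V$ be a component of $\{h>0\}$. By \eqref{eq:collar}, its closure is the
union of $V$ with some components of $\Sigma$. We claim that at most one
component of $\Sigma$ occurs. Suppose that two of them, $\Sigma_1$ and
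$\Sigma_2$, do.

Note that $\Sigma_2$ cannot lie on a ray from $o$. Otherwise the coordinate along
that ray would immerse $\Sigma_2$ in $\R$; its maximum and minimum would then be
attained on $\d\Sigma_2\subset\Sp^n$, and both would equal $1$. So we may pick
$q_i\in\Sigma_i$ such that the segment $q_1q_2$ misses $o$.

Next we find an affine function $m$ with
$$
m(q_1)>0,\qquad m(q_2)>0,\qquad m(o)\neq0,\qquad V\cap E_m=\emptyset.
$$
If $V$ has no outer point, take $m\equiv1$. Otherwise $V$ contains a point
outside $B^{n+1}$. Applying Lemma~\ref{lem:pencil} to an affine function which is
positive at that point and negative on $B^{n+1}$, we see that $V$ has no inner
point. Then take any $m$ which is positive on $q_1q_2$ and negative at $o$.

Let $\delta$ be as in \eqref{eq:collar}, and set $\ell:=m-\lambda h$, where
$\lambda>\max_M m/\delta$. Then $V\cap\{\ell>0\}$ lies in
$\Sigma\times(0,\delta)$, and contains $(q_1,t)$ and $(q_2,t)$ for small $t>0$.
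So it is disconnected. This contradicts Lemma~\ref{lem:pencil}, since
$E_\ell=E_m$, and proves the claim.

If $\Sigma$ is empty, the proposition is trivial. Otherwise let $\Sigma_0$ be a
component of $\Sigma$, and $V^\pm$ be the components of $\{\pm h>0\}$ adjacent to
it. The open set $V^-\cup\Sigma_0\cup V^+$ is closed, by the claim applied to $h$
and $-h$. So it is all of $M$, and $\{h>0\}=V^+$.
\end{proof}

\section{Convexity of $M$}\label{sec:convex}

Let $\Omega$ be the set of $p\in M$ such that $M$ has points strictly on both
sides of $H_p$. Note that $\Omega$ is open, and whether $p$ belongs to it depends
only on $H_p$. We will show that $\Omega$ is empty with the help of two lemmas.

\begin{lem}\label{lem:singular}
$dN$ is singular at every point of $\Omega$.
\end{lem}

\begin{proof}
Suppose that $dN_p$ is nonsingular, and hence definite, for some $p\in\Omega$.
After moving $p$ slightly, we may assume that $p\notin\d M$ and $p\neq o$. There
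is an affine function $\ell$, vanishing precisely on $H_p$, which has a strict
local maximum on $M$ at $p$. Since $p\in\Omega$, there is $q\in M$ with
$\ell(q)>0$, and we may take $q$ off the line $op$. Then, by
Section~\ref{subsec:transversality}, some regular linear function $h$ is positive
at both $p$ and $q$. By Proposition~\ref{prop:halves}, $V:=\{h>0\}$ is connected.

For small $\epsilon>0$ we have $\ell(o)+\epsilon\neq0$, and the component of
$V\cap\{\ell+\epsilon>0\}$ containing $p$ is a small neighborhood of $p$, which
misses both $\d M$ and $q$. This contradicts Lemma~\ref{lem:pencil}.
\end{proof}

\begin{lem}[\cite{CL57}]\label{lem:nullity}
Let $U\subset M\setminus\d M$ be an open set on which $dN$ has constant rank $r$.
Let $p\in U$, $X\in\ker dN_p$ be nonzero, and $\gamma\colon[0,b)\to U$ be the
maximal geodesic of $U$ with initial velocity $X$. Then $\gamma$ is a line
segment along which the tangent hyperplane is constant. It has an end point
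$\gamma(b)\in M\setminus U$, where the rank of $dN$ is at least $r$.
\end{lem}

\begin{proof}
Locally in $U$, $N$ is a submersion onto an $r$-dimensional submanifold
$\Lambda\subset\Sp^n$, with connected fibers tangent to $\ker dN$. The function
$s:=\langle x,N\rangle$ is constant on these fibers, since
$ds=\langle x,dN\rangle$. So $s=\sigma\circ N$ for a smooth function $\sigma$ on
$\Lambda$, and the points $x$ of the fiber over $y\in\Lambda$ satisfy
$$
\langle x,y\rangle=\sigma(y),\qquad
\langle x,w\rangle=d\sigma_y(w)\quad\text{for all } w\in T_y\Lambda.
$$
These equations define an affine subspace of dimension $n-r$, in which the fiber
must be open. Thus a geodesic of $U$ which is tangent to $\ker dN$ at one point
remains so, is straight, and has constant tangent hyperplane. As $M$ is compact,
it follows that $b<\infty$, and $\gamma$ has an end point in $M$. By maximality,
this point is not in $U$.

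Extend $X$ to a smooth section of $\ker dN$ near $p$, and continue $N$ along
$\gamma$. For each $t<b$, the map $x\mapsto\exp_x(tX(x))=x+tX(x)$ is defined near
$p$ and preserves $N$. Differentiating at $p$ gives
$$
dN_{\gamma(t)}\circ(\mathrm{id}+t\,dX_p)=dN_p .
$$
By continuity this holds for $t=b$ too. So $dN_{\gamma(b)}$ has rank at least
$r$.
\end{proof}

\begin{prop}\label{prop:support}
Every tangent hyperplane of $M$ supports $M$, that is, $\Omega=\emptyset$.
\end{prop}

\begin{proof}
Suppose not. Let $r$ be the largest rank of $dN$ on $\Omega$, and $U$ be the set
of points of $\Omega\setminus\d M$ where this rank is attained. Then $U$ is open
and nonempty, and $r<n$ by Lemma~\ref{lem:singular}.

Consider any segment $\gamma$ given by Lemma~\ref{lem:nullity}, starting at
$p\in U$. Since $H_{\gamma(b)}=H_p$, the end point $\gamma(b)$ lies in $\Omega$,
and so $dN$ has rank exactly $r$ there. But $\gamma(b)\notin U$. Hence
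$$
\gamma(b)\in\d M.
$$
Because $r<n$, such a segment starts at every $p\in U$. So \eqref{eq:origin}
yields $o\in H_p$, that is, $\langle x,N\rangle\equiv0$ on $U$. Thus the position
vector $p$ is tangent to $M$, and differentiation shows that it is orthogonal to
the image of $dN_p$. As $dN_p$ is self-adjoint, $p\in\ker dN_p$.

If $p\neq o$, we may therefore take $X=p$ and $X=-p$. The two resulting segments
both end on $\Sp^n$, so together they form a diameter, which passes through $o$.
Consequently, for every $p\in U$, $H_p$ is the tangent hyperplane at one of the
finitely many points of $M$ which are mapped to $o$. So $N$ is locally constant
on $U$, and $r=0$.

It follows that $H_p$ is constant on each component of $\Omega$, and therefore on
its closure. So that component is closed as well as open, and must be all of $M$.
Then $M$ lies in its own tangent hyperplane, which contradicts
$\Omega\neq\emptyset$.
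\end{proof}

\section{Embeddedness of $M$}\label{sec:embed}

It remains to show that $M$ is an embedded disk, which we do by projecting it
from a suitable point.

\begin{lem}\label{lem:axis}
There is a line $L$ through $o$ which contains a point $p_0\in M\setminus\d M$,
and a point $z$ that lies on no tangent hyperplane of $M$. Furthermore, $M$ lies
on the boundary of a convex body.
\end{lem}

\begin{proof}
The function $|x|^2$ is constant on $\d M$, but not on $M$. So it has an extremum
at some $p_0\in M\setminus\d M$. The normal line $L$ of $M$ at $p_0$ passes
through $o$. If $M$ lies in a hyperplane, let $z$ be any point of $L$ other than
$p_0$.

Otherwise the convex hull of $M$ has interior points, and $L$ contains one of
them. For if not, some hyperplane containing $L$ would support $M$ at $p_0$, and
so would equal $H_{p_0}$, which is orthogonal to $L$. Let $z$ be such an interior
point. By Proposition~\ref{prop:support}, it lies on no $H_p$.

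In both cases the convex hull of $M\cup\{z\}$ is a convex body which is supported
by every $H_p$. So its boundary contains $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$, $p_0$, and $z$ be as in Lemma~\ref{lem:axis}, and define
$$
\pi\colon M\to\Sp^n,\qquad \pi(x):=\frac{x-z}{|x-z|}.
$$
Then $d\pi$ is everywhere nonsingular, since $z$ lies on no $H_p$. Give $M$ the
metric pulled back by $\pi$, and set $e:=\pi(p_0)$ and
$\phi:=\langle\pi,e\rangle$. The critical points of $\phi$ are the sinks
$\pi^{-1}(e)$ and the sources $\pi^{-1}(-e)$. All other trajectories project into
the meridians which run from $-e$ to $e$.

Let $q\in\d M$. The line $oq$ lies in $H_q$, and so misses $z$. Hence
$q\notin L$, and $L$ and $q$ span a plane which contains the line $oq$. Central
projection from $z$ sends this plane to the great circle through $\pm e$ and
$\pi(q)$. Thus $\nabla\phi(q)$ is a nonzero multiple of the position vector $q$,
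and is transversal to $\d M$. As $M$ is compact, Lemma~\ref{lem:flow} applies to
both $\phi$ and $-\phi$.

For small $\epsilon>0$, the component $W$ of $\{\phi>1-\epsilon\}$ containing
$p_0$ misses $\d M$, and $\pi$ is one-to-one on it. So $\phi$ has no exit, and
all points of $\d M\neq\emptyset$ are exits for $-\phi$. Then $\phi$ has no
source, since the same argument, applied to $-\phi$ at a source, would show that
$-\phi$ has no exit. Hence, by Lemma~\ref{lem:flow}, every trajectory of $\phi$
enters $W$ and remains there for all later times.

If $\pi(x)=\pi(y)$, the trajectories of $x$ and $y$ have the same projection at
all times. Once both are in $W$ they coincide, and so $x=y$ by uniqueness of
integral curves. Thus $\pi$ is one-to-one, which shows that $M$ is embedded.

Finally, $\pi(M)$ is a compact domain in $\Sp^n\setminus\{-e\}$, with $e$ in its
interior, which contains the meridian arc from each of its points to $e$. Its
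boundary is smooth and transversal to the meridians. Stereographic projection
from $-e$ turns it into a compact star-shaped domain in $\R^n$ whose boundary is
transversal to the rays from the center. So $M$ is diffeomorphic to a closed
disk. By Lemma~\ref{lem:axis}, it lies on the boundary of a convex body.
\end{proof}

\end{document}
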